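# One-point metrizable extensions via the distance to the added point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koushesh proved that the one-point metrizable extensions of a locally compact non-compact metrizable space $X$ correspond to the non-empty zero-sets of $\beta X$ that miss $X$, and that the locally compact extensions correspond to those which are also clopen in $\beta X\setminus X$. We give a proof of less than a page. It works with a single real function, the distance to the added point, and needs no metrization theorem, quotient construction or reduction to separable spaces. We also give a short proof of Koushesh's answer to a related question of Henriksen, Janos and Woods.

## 1. Introduction

Let $X$ be a metrizable space. A *one-point metrizable extension* of $X$ is a metrizable space $Y=X\cup\{p\}$, with $p\notin X$, that contains $X$ as a dense subspace. Two extensions are identified if some homeomorphism between them fixes $X$ pointwise. Let $\mathcal E(X)$ be the set of these extensions, and let $\mathcal E_K(X)$ be the set of locally compact ones.

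Write $X^*=\beta X\setminus X$. A bar always denotes closure in $\beta X$. Henriksen, Janos and Woods [1] defined

$$\lambda(Y)=\Big(\bigcap_{n}\overline{U_n\cap X}\Big)\setminus X,$$

where $(U_n)$ is a countable open base at $p$. The choice of base is irrelevant, since each member of one base contains a member of any other.

The main theorem of [3] is the following (Theorems 2.2 and 3.2 there).

**Theorem 1 (Koushesh).** *Let $X$ be locally compact, non-compact and metrizable.*

**(a)** *$\lambda(\mathcal E(X))$ consists exactly of the non-empty zero-sets of $\beta X$ that miss $X$.*

**(b)** *An extension $Y\in\mathcal E(X)$ is locally compact if and only if $\lambda(Y)$ is clopen in $X^*$. Thus $\lambda(\mathcal E_K(X))$ consists exactly of the sets in* (a) *that are clopen in $X^*$.*

### Previous proofs

The separable case is due to Henriksen, Janos and Woods [1]. They encode extensions by *extension traces*, which are certain decreasing sequences of open sets. That a trace generates a metrizable space is a theorem of Alexander; see [1, Theorem 3.3].

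The proof in [3] builds on this theory. Part (a) uses the characterization of the image of $\lambda$ in [1, Theorem 6.7]. Part (b) decomposes $X$ into separable summands and reduces to the separable case by means of a further result of [1].

The simplest earlier proof known to me is Koushesh's second one, in [4, Section 2] and [5, Section 2]. It rests on a correspondence of Mack, Rayburn and Woods [7], and most of it applies to Tychonoff extensions in general. To obtain Theorem 1, it proceeds as follows.

1. Extend the identity of $X$ to $\tau:\beta X\to\beta Y$, and show that $\beta Y$ is the quotient of $\beta X$ that collapses $\tau^{-1}(p)$. Show also that every non-empty compact subset of $X^*$ is such a fibre.
2. Using a sequence of separating functions on $\beta Y$, show that the fibre is a zero-set exactly when $p$ has a countable base.
3. Show that the fibre is clopen in $X^*$ exactly when $Y$ is open in $\beta Y$.
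4. Identify the fibre with $\lambda(Y)$.
5. Pass from a countable base at $p$ to metrizability by Alexander's theorem.

### What is new

The contribution is a direct proof of Theorem 1. The set $\lambda(Y)$ is the zero-set of the extension of the function "distance to $p$". Conversely, a function with a prescribed zero-set becomes such a distance if we place $X$ on the unit sphere of a normed space and rescale radially. Local compactness is read off from the same function.

This removes $\beta Y$, the quotient, the sequence of separating functions, the comparison of the fibre with $\lambda$, and the metrization theorem. No result of [1, 3, 4, 5, 7] is used. About $\beta X$ we need only that it is a compact Hausdorff space in which $X$ is dense, that continuous maps $X\to[0,1]$ extend to it, and that a locally compact $X$ is open in it.

The ingredients are classical. The embedding in the sphere is a form of Kuratowski's embedding [6], and radial rescaling is a form of the metric cone. Explicit metrics for one-point compactifications appear in Mandelkern [8]. Ja'afari Kalvan and Shahoseini [2] recently used scalar gauges and a cone metric to describe one-point coarsenings of a metrizable topology and their order. Working inside a normed space spares us the verification of a triangle inequality for a new metric.

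Section 2 is the whole proof of Theorem 1. Section 3 recovers the order property of $\lambda$ from [1]. Section 4 reproves [3, Theorem 2.1], the answer to the question of [1], by means of an exact criterion that is, to my knowledge, new (Proposition 4(b)).

## 2. Proof of Theorem 1

For continuous $f:\beta X\to[0,1]$, put $Z(f)=f^{-1}(0)$. Sets such as $\{f<r\}$ are taken in $\beta X$. Since $X$ is dense,

$$W\subseteq\overline{W\cap X}\qquad\text{for every open }W\subseteq\beta X.\tag{D}$$

**Step 1: from an extension to a zero-set.** Let $Y=X\cup\{p\}\in\mathcal E(X)$ have a compatible metric $\rho\le1$. Let $f:\beta X\to[0,1]$ be the continuous extension of $x\mapsto\rho(x,p)$. We call $f$ the *radius function* of $(Y,\rho)$.

The open ball of radius $1/n$ about $p$ meets $X$ in $X\cap\{f<1/n\}$. By (D) and continuity,

$$\{f<1/n\}\subseteq\overline{X\cap\{f<1/n\}}\subseteq\{f\le1/n\}.$$

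Intersect over $n$. Since $f>0$ on $X$, we get

$$\lambda(Y)=Z(f).\tag{1}$$

This zero-set misses $X$. It is non-empty because $\inf f=0$ and $\beta X$ is compact.

**Step 2: from a zero-set to an extension.** Let $f:\beta X\to[0,1]$ be continuous, with $Z(f)$ non-empty and disjoint from $X$. Then $f>0$ on $X$, and $\inf_X f=0$ by density. Choose a compatible metric $d\le1$ on $X$. In the space $\ell^\infty(X)$ of bounded real functions with the supremum norm, put

$$e(x)=1-d(x,\cdot),\qquad j(x)=f(x)\,e(x)\qquad(x\in X).$$

We have $\|e(x)\|=1$ and $\|e(x)-e(y)\|=d(x,y)$, both suprema being attained at $x$. The map $j$ is continuous, and $\|j(x)\|=f(x)>0$. On $j(X)$ it has the continuous inverse $v\mapsto e^{-1}(v/\|v\|)$, so it is an embedding.

Since $\inf_X f=0$, the origin is a limit point of $j(X)$. Identifying $X$ with $j(X)$, we see that $Y=j(X)\cup\{0\}$ belongs to $\mathcal E(X)$. Its points are $[0,1]$-valued functions, so its metric is at most $1$. Its radius function is $f$, and (1) gives $\lambda(Y)=Z(f)$. This proves (a).

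**Step 3: local compactness.** Let $Y,\rho,f$ be as in Step 1, and let $B_r$ be the closed ball in $Y$ of radius $r$ about $p$. As $X$ is locally compact and open in $Y$, the space $Y$ is locally compact exactly when $B_r$ is compact for some $r>0$.

Suppose $B_r$ is compact. For $0<s<r$, the annulus $X\cap\{s\le f\le r\}$ is closed in $B_r$. It is therefore compact, and by (D) it contains $\{s<f<r\}$. Hence $\{0<f<r\}\subseteq X$. So the closed set $Z(f)$ equals $X^*\cap\{f<r\}$, which is open in $X^*$.

Conversely, suppose $Z(f)$ is open in the compact space $X^*$. Then $X^*\setminus Z(f)$ is compact, so there is an $r>0$ with $f>r$ on it. For $0<s<r$, the compact set $\{s\le f\le r\}$ therefore lies in $X$. It is thus $B_r$ with the open ball of radius $s$ about $p$ removed. In any open cover of $B_r$, one member contains such an open ball, and finitely many cover the rest. So $B_r$ is compact. This proves (b). ∎

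Steps 1 and 2 do not use local compactness, so they prove (a) for every metrizable $X$.

## 3. The order

Write $Y_1\ge Y_2$ if some continuous map $Y_1\to Y_2$ fixes $X$ pointwise. The following result of [1] shows that the correspondences in Theorem 1 are order-reversing bijections.

**Proposition 2.** *For $Y_1,Y_2\in\mathcal E(X)$, we have $Y_1\ge Y_2$ if and only if $\lambda(Y_1)\subseteq\lambda(Y_2)$. Moreover, $\lambda$ is injective.*

*Proof.* Let $Y_i=X\cup\{p_i\}$ have radius function $f_i$. A sequence in $X$ that converges to $p_1$ has no limit in $X$, so a continuous map fixing $X$ must send $p_1$ to $p_2$. The bijection so defined is continuous on the open set $X$. It is continuous at $p_1$ exactly when for each $\varepsilon>0$ there is a $\delta>0$ with

$$X\cap\{f_1<\delta\}\subseteq\{f_2\le\varepsilon\}.$$

By (D), this condition implies $Z(f_1)\subseteq Z(f_2)$. Conversely, if $Z(f_1)\subseteq Z(f_2)$, take for $\delta$ a positive lower bound of $f_1$ on the compact set $\{f_2\ge\varepsilon\}$. Now apply (1). If $\lambda(Y_1)=\lambda(Y_2)$, the bijection is continuous in both directions, so the two extensions are identified. ∎

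## 4. The question of Henriksen, Janos and Woods

Now let $X$ be locally compact, metrizable and non-separable. By a classical theorem of Alexandroff, it is a topological sum $X=\bigoplus_{i\in I}X_i$ of separable non-compact subspaces. Fix any such decomposition. Put

$$\sigma X=\bigcup\{\overline A: A\subseteq X\text{ is }\sigma\text{-compact}\},\qquad C=\beta X\setminus\sigma X\subseteq X^*.$$

For discrete $X$, it is shown in [1] that a non-empty zero-set $Z$ of $X^*$ lies in $\lambda(\mathcal E(X))$ if and only if $\operatorname{int}_C(Z\cap C)=\emptyset$. The authors asked whether this holds in general. Koushesh answered as follows.

**Theorem 3** ([3, Theorem 2.1]).

**(i)** *If at most countably many $X_i$ are non-discrete, then a non-empty zero-set $Z$ of $X^*$ lies in $\lambda(\mathcal E(X))$ if and only if $\operatorname{int}_C(Z\cap C)=\emptyset$.*

**(ii)** *Otherwise, some non-empty zero-set $Z$ of $X^*$ has $\operatorname{int}_C(Z\cap C)=\emptyset$ but does not lie in $\lambda(\mathcal E(X))$.*

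In [3], part (i) is referred to a modification of a proof in [1], and part (ii) takes a long argument with an auxiliary zero-dimensional subspace. Both follow quickly once the two conditions are expressed inside $X$.

**Proposition 4.** *Let $f:\beta X\to[0,1]$ be continuous. Put $F=Z(f)\cap X$ and $Z=Z(f)\setminus X$, and assume $Z\neq\emptyset$. Then:*

**(a)** *$Z\in\lambda(\mathcal E(X))$ if and only if $F$ is separable.*

**(b)** *$\operatorname{int}_C(Z\cap C)=\emptyset$ if and only if $\operatorname{int}_XF$ is separable.*

Part (a) is a form of [1, Theorem 6.7].

*Proof.* For countable $J\subseteq I$, put $X_J=\bigcup_{i\in J}X_i$. This set is locally compact and second countable, hence $\sigma$-compact. It is clopen in $X$, so $\overline{X_J}$ is clopen in $\beta X$ and meets $X$ in $X_J$. A subset of $X$ is separable exactly when it lies in some $X_J$. It follows that $\sigma X=\bigcup_J\overline{X_J}$, and that a closed subset of $X$ is separable exactly when it is $\sigma$-compact.

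(a) If $Z$ is a zero-set of $\beta X$, then $F=Z(f)\setminus Z$ is $\sigma$-compact. If $F$ is $\sigma$-compact, then the closed set $Z=Z(f)\setminus F$ is a $G_\delta$ in the normal space $\beta X$, hence a zero-set. Apply Theorem 1(a).

(b) For every continuous $h:\beta X\to[0,1]$,

$$h\text{ vanishes on }C\iff X\cap\{h>0\}\text{ is separable}.\tag{2}$$

Indeed, if $h$ vanishes on $C$, the $\sigma$-compact set $\{h>0\}$ is covered by countably many of the open sets $\overline{X_J}$, so its trace on $X$ is separable. Conversely, if $X\cap\{h>0\}\subseteq X_J$, then (D) gives $\{h>0\}\subseteq\overline{X_J}\subseteq\sigma X$.

Let $G=\operatorname{int}_XF$. We must show that $C\setminus Z=C\cap\{f>0\}$ is dense in $C$ exactly when $G$ is separable.

Suppose $C\setminus Z$ is dense in $C$. Since $G$ is open in a metrizable space, there is a continuous $g:\beta X\to[0,1]$ with $X\cap\{g>0\}=G$. Then $fg=0$ on $X$, hence on $\beta X$. So $g$ vanishes on $C\setminus Z$, and therefore on $C$. By (2), $G$ is separable.

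Suppose $G$ is separable, and let $g:\beta X\to[0,1]$ be any continuous function vanishing on $C\setminus Z$. Then $fg$ vanishes on $C$, so by (2) there is a countable $J$ with $fg=0$ on $X\setminus X_J$. The set $(X\setminus X_J)\cap\{g>0\}$ is open in $X$ and lies in $F$, hence in $G$. Thus $X\cap\{g>0\}\subseteq X_J\cup G$ is separable, and $g$ vanishes on $C$ by (2). By complete regularity, $C\setminus Z$ is dense in $C$. ∎

*Proof of Theorem 3.* (i) As $X^*$ is closed in $\beta X$, Tietze's theorem gives a continuous $f:\beta X\to[0,1]$ with $Z=Z(f)\setminus X$. Let $F=Z(f)\cap X$. The set $F\setminus\operatorname{int}_XF$ consists of non-isolated points of $X$, so it is separable by hypothesis. Hence the two conditions in Proposition 4 are equivalent.

(ii) Choose one non-isolated point in each non-discrete $X_i$. The set $F$ of these points is closed and non-separable, and has empty interior. Let $f:\beta X\to[0,1]$ extend $d(\cdot,F)$, where $d\le1$ is a compatible metric. Then $Z(f)\cap X=F$, and $Z=Z(f)\setminus X$ is non-empty because $F$ is not compact. By Proposition 4, $Z$ has both required properties. ∎
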